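\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rtp}{\mathrm{rtp}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\DLO}{\mathrm{DLO}}
\newcommand{\Mon}{L_{\infty\omega}(\mathrm{Mon})}

\title{Linear orders, trees, and monadic rosiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the models of a complete first-order theory can be defined inside labelled linear orders. This happens if and only if the theory is monadically NIP and rosy, and every other theory defines all trees after naming unary predicates. Further equivalent conditions are bounded neighborhood-width, rosiness of all unary expansions, and the existence of decompositions of bounded height by order-congruences. This adds a dividing line to the Baldwin--Shelah classification of theories by monadic interpretability, and shows that nothing lies strictly between linear orders and trees.
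\end{abstract}

\maketitle

\section{Introduction}

There are two basic examples of unstable structures that stay tame when arbitrary subsets are named: linear orders and trees. A tree can be drawn along a line, by listing its leaves from left to right. But a cut in this line runs along a whole branch, and the amount of information crossing the cut grows with the length of the branch. This paper shows that the difference is a dividing line for all first-order theories.

Baldwin and Shelah \cite{BS} classified theories by what their models interpret in monadic logic. A theory that is not monadically NIP interprets every graph. At the other end, models of monadically stable theories decompose into trees of small submodels, of height bounded in terms of $|T|$. Between these lie the unstable monadically NIP theories, all of which interpret linear orders. Shelah \cite{Hanf} analyzed them using finite satisfiability, and Blumensath \cite{Blum} showed that their models have bounded partition width, a tree-shaped measure generalizing clique-width. Braunfeld and Laskowski \cite{BL} characterized monadic NIP in several ways, including by one-step linear decompositions of models.

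Two expectations recorded in \cite{BL} would make all of these theories resemble linear orders. The first is the conjecture of Baldwin and Shelah that their decompositions extend to monadically NIP theories, once congruences are replaced by order-congruences \cite[\S3.1]{BL}. The second is that monadic NIP should match boundedness of neighborhood-width \cite{Gur}, the linear counterpart of clique-width \cite[\S4.1]{BL}. We read the first as requiring bounded height, as in the stable case. Both then fail for dense meet-trees, which are monadically NIP \cite{Par}. Our main theorem finds the exact class of theories for which they hold. The missing hypothesis is \emph{rosiness}, the condition under which thorn-forking is a well-behaved independence relation \cite{EO}. The terms below are explained in Definitions \ref{def:nest}, \ref{def:decomp}, \ref{def:codes}, \ref{def:width}, and \ref{def:interp}.

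\begin{theorem}\label{thm:main}
Let $T$ be a complete theory with infinite models. Then these conditions are equivalent.
\begin{enumerate}
\item $T$ has bounded neighborhood-width.
\item $T$ is monadically interpretable in the theory $\DLO$ of dense linear orders.
\item $T$ has bounded decompositions by order-congruences.
\item $T$ does not code trees.
\item Every monadic expansion of $T$ is rosy.
\item $T$ is monadically NIP and rosy.
\item $T$ is monadically NIP and does not admit nesting.
\end{enumerate}
\end{theorem}

In (3) the height can be taken to be $|T|^+$, and in (2) infinitary Boolean combinations of first-order formulas suffice. Write $T_1\le T_2$ when $T_1$ is monadically interpretable in $T_2$, and let $T_{dt}$ be the theory of dense meet-trees. The classification gains the following dichotomy.

\begin{theorem}\label{thm:dich}
Every complete theory $T$ with infinite models satisfies exactly one of $T\le\DLO$ and $T_{dt}\le T$. The theories that are mutually interpretable with $\DLO$ are precisely the unstable, rosy, monadically NIP theories.
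\end{theorem}

Thus there are three kinds of unstable theories. Those of the first kind are equivalent to linear orders. Those of the second have Blumensath's tree-shaped decompositions and need them, since they interpret all trees. Those of the third interpret all graphs.

The closest result we know in finite combinatorics is the theorem of Boja\'nczyk and Ohlmann \cite{BO} that graph classes of unbounded linear clique-width transduce all trees in counting monadic second-order logic. Within model theory, Simon \cite{Lin} found $\bigvee$-definable linear orders in every unstable NIP theory, and Kaplan, Ramsey, and Simon \cite{KRS} studied the collapse of tree-indexed indiscernibles, an idea we use in Section~\ref{s:trees}. Our trees are defined with the help of new unary predicates. We do not settle whether every non-rosy NIP theory interprets a tree without them.

Section~\ref{s:link} collects what we need about finite satisfiability. Section~\ref{s:nest} introduces nesting, builds the decompositions in its absence, and relates it to rosiness. Section~\ref{s:trees} turns nesting into a definable tree. Theorem~\ref{thm:main} is proved in Section~\ref{s:main} and Theorem~\ref{thm:dich} in Section~\ref{s:class}.

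\subsection{Notation}
We fix a complete $L$-theory $T$ with infinite models, put $\kappa=|T|$, and take all models and sets inside a monster model $\C$. Unbarred letters $a,b,\dots$ are singletons. A \emph{monadic expansion} of $T$ is the complete theory of an expansion of a model of $T$ by unary predicates; in particular, it may name parameters. For sequences $\eta,\nu$, we write $\eta\lhd\nu$ if $\eta$ is a proper initial segment of $\nu$, and $\eta\wedge\nu$ for their longest common initial segment.

\section{Linked elements}\label{s:link}

\subsection{Preliminary facts}
We abbreviate ``finitely satisfied'' by f.s. Let $M$ be a model and $C\supseteq M$. The set $C$ is \emph{full} if it realizes every type over $M$ in finitely many variables. A linearly ordered family $\langle A_i:i\in I\rangle$ of sets is an \emph{$M$-f.s.\ sequence over $C$} if each $\tp(A_i/CA_{<i})$ is f.s.\ in $M$. It is an \emph{order-congruence over $C$} if
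\[\tp(\bar a_1\dots\bar a_k/C)=\tp(\bar b_1\dots\bar b_k/C)\]
whenever $i_1<\dots<i_k$ and $j_1<\dots<j_k$, and for each $\ell$ the tuples $\bar a_\ell$ from $A_{i_\ell}$ and $\bar b_\ell$ from $A_{j_\ell}$ have the same type over $C$.

The next fact goes back to \cite{Hanf}. See \cite[2.3, 2.10, 2.13, 2.17]{BL}.

\begin{fact}\label{f:fs}
Let $M$ be a model.
\begin{enumerate}
\item A type over $C\supseteq M$ that is f.s.\ in $M$ extends to such a type over any larger set. If $\tp(B/C)$ and $\tp(A/BC)$ are f.s.\ in $M$, so is $\tp(AB/C)$.
\item For every set $X$ there is a full $C\supseteq M$ with $|C|\le 2^{|M|+\kappa}$ and $\tp(X/C)$ f.s.\ in $M$.
\item If $C$ is full and both $\langle A,B_1B_2\rangle$ and $\langle B_1,B_2\rangle$ are $M$-f.s.\ sequences over $C$, then so is $\langle A,B_1,B_2\rangle$.
\item An $M$-f.s.\ sequence over a full set $C$ is an order-congruence over $C$.
\end{enumerate}
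\end{fact}

We also use the main theorem of \cite{BL}, in its corrected form.

\begin{fact}\label{f:BL}
If $T$ is monadically NIP, then it has the following properties.
\begin{enumerate}
\item (The f.s.\ dichotomy.) If $\tp(B/MA)$ is f.s.\ in $M$ and $c$ is a singleton, then one of $\tp(B/MAc)$ and $\tp(Bc/MA)$ is f.s.\ in $M$.
\item (Dp-minimality.) Given two infinite mutually indiscernible sequences and a singleton $c$, one of the sequences is indiscernible over $c$.
\item (Endless indiscernible triviality.) A sequence without endpoints that is indiscernible over each $b\in B$ is indiscernible over $B$.
\end{enumerate}
If $T$ is not monadically NIP, then every countable bipartite graph is definable, on singletons, in a model of some monadic expansion of $T$.
\end{fact}

\subsection{Linkage classes}
Until the end of this section, $T$ is monadically NIP.

\begin{definition}
Let $M\subseteq C$. Write $a\to b$ if $\tp(a/Cb)$ is not f.s.\ in $M$. Call $a$ and $b$ \emph{linked over $(M,C)$} if $a\to b$ and $b\to a$. The pair $(M,C)$ is a \emph{frame for $X$} if $C$ is full and $\tp(X/C)$ is f.s.\ in $M$.
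\end{definition}

An element is linked to itself exactly when it lies outside $M$, and elements of $M$ are linked to nothing. The next two lemmas are essentially \cite[Lemma 3.3]{BL} and the comments after it. We include proofs of the forms we use.

\begin{lemma}\label{l:triv}
Let $M\subseteq C$.
\begin{enumerate}
\item The relation $\to$ is transitive.
\item If $\tp(a/C)$ is f.s.\ in $M$ for each $a\in A$, then so is $\tp(A/C)$.
\item Suppose $(M,C)$ is a frame for $B\cup\{a\}$, and $a\not\to b$ for all $b\in B$. Then $\tp(a/CB)$ is f.s.\ in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a\not\to b$, then for any $c$ the f.s.\ dichotomy makes $\tp(a/Cbc)$ or $\tp(ac/Cb)$ f.s.\ in $M$. Hence $a\not\to c$ or $c\not\to b$.

(2) We may assume $A$ is finite and add one element at a time. Suppose $\tp(\bar a/C)$ and $\tp(a/C)$ are f.s.\ in $M$. By the dichotomy, so is $\tp(\bar aa/C)$ or $\tp(\bar a/Ca)$. The second alternative implies the first by Fact~\ref{f:fs}(1).

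(3) Again add one element at a time. Suppose $\tp(a/C\bar b)$ is f.s.\ in $M$, with $\bar bb$ from $B$. By the dichotomy, so is $\tp(a/C\bar bb)$ or $\tp(ab/C\bar b)$. In the second case, $\langle\bar b,ba\rangle$ and $\langle b,a\rangle$ are $M$-f.s.\ sequences over $C$, and Fact~\ref{f:fs}(3) puts us in the first case.
\end{proof}

So ``equal or linked'' is an equivalence relation. We call its classes on a set $X$ the \emph{linkage classes} of $X$.

\begin{lemma}\label{l:classes}
If $(M,C)$ is a frame for $X$, then the linkage classes of $X$ can be ordered to form an $M$-f.s.\ sequence over $C$.
\end{lemma}

\begin{proof}
The relation $\to$ induces a partial order on the classes. Extend it to a linear order. If $a$ is in a later class than $b$, then $a\not\to b$. Now apply Lemma~\ref{l:triv}(3), followed by Lemma~\ref{l:triv}(2).
\end{proof}

Linkage between singletons detects imaginaries shared by tuples.

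\begin{lemma}\label{l:slide}
Let $(M,C)$ be a frame for $\bar a\bar b$, and let $E$ be an $M$-definable equivalence relation with $E(\bar a,\bar b)$. If the class of $\bar a$ contains no tuple from $M$, then some coordinate of $\bar a$ is linked to some coordinate of $\bar b$.
\end{lemma}

\begin{proof}
Suppose no such coordinates are linked. Let $\bar d_1,\dots,\bar d_r$ enumerate the linkage classes of the coordinates of $\bar a\bar b$, ordered as in Lemma~\ref{l:classes}. Each $\bar d_j$ either is a single element of $M$ or meets only one of $\bar a$ and $\bar b$. By Fact~\ref{f:fs}(1), we can continue to an $M$-f.s.\ sequence $\langle\bar d_1,\dots,\bar d_r,\bar d'_1,\dots,\bar d'_r\rangle$ over $C$ with $\bar d'_j\equiv_C\bar d_j$.

For $0\le j\le r$, obtain $\bar a^j\bar b^j$ from $\bar a\bar b$ by replacing $\bar d_i$ with $\bar d'_i$ for all $i>j$. By Fact~\ref{f:fs}(4), $E(\bar a^j,\bar b^j)$ holds for every $j$. For $j\ge1$ we have $\bar a^{j-1}=\bar a^j$ or $\bar b^{j-1}=\bar b^j$. Thus all these tuples lie in one $E$-class, and in particular $E(\bar a^0,\bar a)$. But $\tp(\bar a^0/C\bar a)$ is f.s.\ in $M$, so the class of $\bar a$ contains a tuple from $M$.
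\end{proof}

\section{Nesting}\label{s:nest}

Here is the forbidden configuration.

\begin{definition}[Nesting]\label{def:nest}
A \emph{nest of depth $n$} for a formula $\theta(\bar x,\bar y;\bar w)$ is a family $(\bar a_\rho:\rho\in\omega^n)$ for which there are parameters $(\bar m_\eta:\eta\in\omega^{<n})$ such that, whenever $\eta\lhd\rho$ and $\eta\lhd\rho'$,
\[\models\theta(\bar a_\rho,\bar a_{\rho'};\bar m_\eta)\iff\eta\lhd\rho\wedge\rho'.\]
We say $T$ \emph{admits nesting} if some $\theta(x,y;\bar w)$, with $x$ and $y$ singletons, has nests of every finite depth.
\end{definition}

Nesting asks nothing of $\theta$ outside the nest. By contrast, the failure of rosiness concerns actual equivalence relations, but allows tuples. The following unwinds the characterization of rosiness by finiteness of the equivalence relation ranks \cite[\S5]{EO}, and the reader may take it as the definition.

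\begin{fact}\label{f:EO}
$T$ fails to be rosy if and only if some formula $E(\bar x,\bar y;\bar w)$ has nests of every finite depth in which each $E(\bar x,\bar y;\bar m_\eta)$ defines an equivalence relation.
\end{fact}

Our source of nests is an element that remains linked to new elements over a long chain of bases.

\begin{lemma}\label{l:chain}
Let $T$ be monadically NIP. Suppose we have an element $a$ and, for $\alpha<\kappa^+$, a model $M_\alpha$, a set $C_\alpha\supseteq M_\alpha$, and an element $b_\alpha$, such that
\begin{itemize}
\item $C_\beta\cup\{b_\beta\}\subseteq C_\alpha$ for $\beta<\alpha$;
\item $\tp(a/C_\alpha)$ is f.s.\ in $M_\alpha$; and
\item $a$ and $b_\alpha$ are linked over $(M_\alpha,C_\alpha)$.
\end{itemize}
Then $T$ admits nesting.
\end{lemma}

\begin{proof}
Fix $\alpha$, and put $p_\alpha=\tp(a/C_\alpha)$ and $p^+_\alpha=\tp(a/C_\alpha b_\alpha)$. Call $\psi(x,y)\in L(C_\alpha)$ \emph{small} if $\psi(x,a)$ has no solution in $M_\alpha$. If $u,v$ realize $p^+_\alpha$, then $u\to b_\alpha\to v$, so $u\to v$. Thus $(u,v)$ satisfies a small formula. Small formulas are closed under disjunction, so by compactness a single small $\psi$ holds of all such pairs. Put $\theta_\alpha(x,y):=\psi(x,y)\wedge\psi(y,x)$. Then:
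\begin{enumerate}
\item[(a)] $\theta_\alpha(u,v)$ holds for all realizations $u,v$ of $p^+_\alpha$;
\item[(b)] if $v$ realizes $p_\alpha$ and $\tp(u/C_\alpha v)$ is f.s.\ in $M_\alpha$, then $\theta_\alpha(u,v)$ and $\theta_\alpha(v,u)$ both fail.
\end{enumerate}
There are an $L$-formula $\theta(x,y;\bar w)$ and an unbounded set $S\subseteq\kappa^+$ such that $\theta_\alpha$ is an instance of $\theta$ for every $\alpha\in S$.

We show by induction on $n$ that, for every $\alpha\in S$, there is a nest of depth $n$ for $\theta$ consisting of realizations of $p_\alpha$. For $n=0$, take $a$. For the inductive step, choose $\beta>\alpha$ in $S$ and a nest $A$ of depth $n$ consisting of realizations of $p_\beta$. These realize $p_\alpha^+$, and $\tp(A/C_\alpha)$ is f.s.\ in $M_\alpha$ by Lemma~\ref{l:triv}(2). Take an $M_\alpha$-f.s.\ sequence $\langle A_i:i<\omega\rangle$ over $C_\alpha$ of realizations of $\tp(A/C_\alpha)$. Each $A_i$ is a nest of depth $n$, being conjugate to $A$. By (a), $\theta_\alpha$ holds within each $A_i$, and by (b) it fails between different $A_i$'s. So together they form a nest of depth $n+1$.
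\end{proof}

\subsection{Decompositions of models}

\begin{definition}[Bounded decompositions]\label{def:decomp}
A \emph{decomposition of height $\delta$} of a model $N$ consists of the following data.
\begin{itemize}
\item Successively finer partitions $(\PP_\alpha:\alpha\le\delta)$ of $N$. Here $\PP_0=\{N\}$, the classes of $\PP_\delta$ are singletons, and at a limit $\alpha$ the partition $\PP_\alpha$ is the common refinement of the earlier ones.
\item For $\alpha<\delta$ and $X\in\PP_\alpha$, a \emph{base} $C_{\alpha,X}\subseteq\C$, with $C_{\beta,Y}\subseteq C_{\alpha,X}$ whenever $\beta<\alpha$ and $Y\supseteq X$.
\item For $\alpha<\delta$ and $X\in\PP_\alpha$, a linear order on the classes of $\PP_{\alpha+1}$ inside $X$ that makes them an order-congruence over $C_{\alpha,X}$.
\end{itemize}
We say $T$ has \emph{bounded decompositions by order-congruences} if, for some $\delta$ and $\mu$, every model has a decomposition of height $\delta$ with all bases of size at most $\mu$.
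\end{definition}

\begin{proposition}\label{p:decomp}
If $T$ is monadically NIP and does not admit nesting, then every model $N$ has a decomposition of height $\kappa^+$ with bases of size less than $\beth_{\kappa^+}(\kappa)$.
\end{proposition}

\begin{proof}
We construct the partitions recursively. Given $\alpha<\kappa^+$ and $X\in\PP_\alpha$, pick $b_{\alpha,X}\in X$. Choose a model $M_{\alpha,X}$ of size at most $\beth_\alpha(\kappa)$ that contains $b_{\alpha,X}$ and every $C_{\beta,Y}$ with $\beta<\alpha$ and $Y\supseteq X$. By Fact~\ref{f:fs}(2), there is a frame $(M_{\alpha,X},C_{\alpha,X})$ for $X$ with $|C_{\alpha,X}|\le\beth_{\alpha+1}(\kappa)$. Let $\PP_{\alpha+1}$ split $X$ into its linkage classes. By Lemma~\ref{l:classes} and Fact~\ref{f:fs}(4), these can be ordered to form an order-congruence over $C_{\alpha,X}$.

It remains to see that the classes of $\PP_{\kappa^+}$ are singletons. Suppose the class of $a$ is not, and let $X_\alpha\in\PP_\alpha$ contain $a$. Each $X_{\alpha+1}$ is a linkage class with more than one element, so any two of its elements, distinct or not, are linked over the frame chosen for $X_\alpha$. Then Lemma~\ref{l:chain} applies with $b_\alpha=b_{\alpha+1,X_{\alpha+1}}$, and $T$ admits nesting, a contradiction.
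\end{proof}

\subsection{Nesting and rosiness}

A family indexed by $\omega^{<\omega}$ is \emph{strongly indiscernible} if the type of a finite subfamily depends only on the quantifier-free type of its indices in $(\omega^{<\omega},\lhd,\wedge,<_{\mathrm{lex}})$. By \cite{TT}, for any family of tuples of a fixed length indexed by $\omega^{<\omega}$, there is a strongly indiscernible family \emph{based on} it. This means that a formula holding at every tuple of indices of a given quantifier-free type in the old family does so in the new one.

Suppose $\theta$ witnesses nesting. In a nest of finite depth, assign to each node the element indexed by some leaf extending it. Compactness and the result just quoted give a strongly indiscernible family $(a_\eta\bar m_\eta:\eta\in\omega^{<\omega})$ such that
\begin{equation}\tag{$*$}
\models\theta(a_\nu,a_{\nu'};\bar m_\eta)\iff\eta\lhd\nu\wedge\nu',\qquad\text{whenever }\eta\lhd\nu\text{ and }\eta\lhd\nu'.
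\end{equation}

\begin{proposition}\label{p:rosy}
A monadically NIP theory is rosy if and only if it does not admit nesting.
\end{proposition}

\begin{proof}
($\Rightarrow$) Suppose $T$ admits nesting, and take a strongly indiscernible family satisfying $(*)$. We turn $\theta$ into an equivalence relation by comparing two levels. For $\eta\ne\emptyset$ and $u\in\C$, let
\[W_\eta(u)=\{z\in\C:\theta(z,u;\bar m_\eta)\text{ and }\theta(z,u;\bar m_\emptyset)\text{ have different truth values}\}.\]
The condition $W_\eta(u)=W_\eta(v)$ is an equivalence relation $E_\eta(u,v)$, uniformly definable from $\bar m_\eta\bar m_\emptyset$.

\begin{claim}
If $\nu,\nu'$ are incomparable and extend $\eta$, then $E_\eta(a_\nu,a_{\nu'})$ holds if and only if $\eta\lhd\nu\wedge\nu'$.
\end{claim}

\begin{proof}[Proof of Claim]
If $\nu\wedge\nu'=\eta$, then $(*)$ shows that $a_{\nu'}\in W_\eta(a_\nu)\setminus W_\eta(a_{\nu'})$.

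Now let $\eta\lhd\nu\wedge\nu'$. By strong indiscernibility, the parameters along a finite chain of nodes and the elements at the children of a node above that chain are mutually indiscernible. So by compactness there are $\Q$-indexed mutually indiscernible sequences $I$ and $J$, with $\bar m_\emptyset,\bar m_\eta$ in $I$ and $a_\nu,a_{\nu'}$ in $J$.

Let $z\in W_\eta(a_\nu)$. Then $I$ is not indiscernible over $Jz$. By Fact~\ref{f:BL}(3), $I$ is not indiscernible over $z$. By dp-minimality $J$ is indiscernible over $z$, and hence over $Iz$, by Fact~\ref{f:BL}(3) again. Therefore $z\in W_\eta(a_{\nu'})$. The reverse inclusion is symmetric.
\end{proof}

Thus $(a_{0^\frown\rho}:\rho\in\omega^n)$ is a nest of depth $n$ for the equivalence relations $E_{0^\frown\eta}$. By Fact~\ref{f:EO}, $T$ is not rosy.

($\Leftarrow$) Suppose $T$ is not rosy, take $E$ as in Fact~\ref{f:EO}, and let $\lambda=\beth_{\kappa^+}(\kappa)$. By compactness, there are $(\bar a_\rho:\rho\in\lambda^{\kappa^+})$ and $(\bar m_\eta:\eta\in\lambda^{<\kappa^+})$ satisfying the condition of Definition~\ref{def:nest}, with each $E(\bar x,\bar y;\bar m_\eta)$ an equivalence relation. Let $X$ be the set of all coordinates of the $\bar a_\rho$.

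For $\alpha<\kappa^+$ we choose $\eta_\alpha\in\lambda^\alpha$, a frame $(M_\alpha,C_\alpha)$ for $X$, and a tuple $\bar b_\alpha$. The $\eta_\alpha$ increase, with unions taken at limits. Given $\eta_\alpha$, let $M_\alpha$ have size at most $\beth_\alpha(\kappa)$ and contain $\bar m_{\eta_\alpha}$ and all earlier $C_\beta\bar b_\beta$. Take $C_\alpha$ from Fact~\ref{f:fs}(2). The children of $\eta_\alpha$ determine $\lambda$ distinct classes of $E(\bar x,\bar y;\bar m_{\eta_\alpha})$. Since $|M_\alpha|<\lambda$, we can let $\eta_{\alpha+1}$ be a child whose class contains no tuple from $M_\alpha$. Let $\bar b_\alpha=\bar a_\rho$ for some $\rho$ extending $\eta_{\alpha+1}$.

Finally, let $\bar a$ be the tuple indexed by $\bigcup_\alpha\eta_\alpha$. By Lemma~\ref{l:slide}, for each $\alpha$ some coordinate of $\bar a$ is linked over $(M_\alpha,C_\alpha)$ to some coordinate of $\bar b_\alpha$. One coordinate of $\bar a$ is used for $\kappa^+$ many $\alpha$. Restricting to these, Lemma~\ref{l:chain} shows that $T$ admits nesting.
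\end{proof}

\section{Coding trees}\label{s:trees}

For pairwise incomparable sequences $\rho,\sigma,\tau$, write $\rho\mid\sigma\tau$ if $\rho\wedge\sigma\lhd\sigma\wedge\tau$, that is, if $\rho$ branches off first.

\begin{definition}[Coding trees]\label{def:codes}
$T$ \emph{codes trees} if some monadic expansion has a formula $\phi(x,y,z)$ and a model containing, for each $n$, distinct elements $(a_\rho:\rho\in2^n)$ such that $\phi(a_\rho,a_\sigma,a_\tau)\Leftrightarrow\rho\mid\sigma\tau$ for all distinct $\rho,\sigma,\tau$.
\end{definition}

By compactness, we may then replace $2^n$ by $2^\lambda$ for any cardinal $\lambda$.

A nest describes a tree using a separate tuple of parameters at each node. Unary predicates cannot name a set of tuples, so we have to remove these parameters. We do so in two steps: the types of the leaves must already see some of the tree, and any such information can be amplified to a definition of a tree.

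\subsection{Indiscernibles indexed by leaves}

Let $\LL$ be the set of finitely supported functions $\Q\to\Q$, ordered lexicographically. For $x\ne y$, let $\Delta(x,y)$ be the least point where they differ. For distinct $x,y,z$, write $x\mid yz$ if $\Delta(x,y)<\Delta(y,z)$. Let $\cone(x,y)$ consist of the functions agreeing with $x$ below $\Delta(x,y)$. An \emph{open cone} is the set of functions agreeing with a given one on an interval $(-\infty,q]$, where $q\in\Q$. Its \emph{binary part} consists of those members taking only the values $0$ and $1$ above $q$.

We use the following standard properties of $(\LL,<,\mid)$.
\begin{itemize}
\item It is homogeneous, and its finite substructures are, up to isomorphism, the finite antichains of $\omega^{<\omega}$.
\item Every open cone is isomorphic to $\LL$, and its binary part embeds every $(2^n,\mid)$.
\item If $K$ is an open cone or a set $\cone(x,y)$, then $K$ is convex, and the quantifier-free type of a tuple from $K$ determines its quantifier-free type over $\LL\setminus K$.
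\end{itemize}

A triple $u<v<w$ is \emph{left} if $w\mid uv$, \emph{right} if $u\mid vw$, and \emph{flat} otherwise. Binary parts have no flat triples. A \emph{marking} of an open cone $\Lambda$ is a nonempty relation $S(z;x,y)$ on distinct elements of $\Lambda$ that is symmetric in $x,y$, is invariant under automorphisms of $(\Lambda,<,\mid)$, and implies $z\in\cone(x,y)$. When $S(z;x,y)$ holds, we say $z$ is \emph{marked} in the triple $\{x,y,z\}$.

\begin{lemma}\label{l:mark}
Let $S$ be a marking of $\Lambda$. There are an open cone $\Lambda'\subseteq\Lambda$ and an expansion of $(\Lambda,S)$ by unary predicates such that at least one of the following holds.
\begin{enumerate}
\item[(a)] The relation $\mid$ is definable on the binary part of $\Lambda'$.
\item[(b)] The order $<$ is definable on $\Lambda'$, and the middle element of some triple is marked.
\end{enumerate}
\end{lemma}

\begin{proof}
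Choose an open cone $\Lambda'$ and $p^-,p^+\in\Lambda$ with $p^-<\Lambda'<p^+$. Name $p^-$, $p^+$, $\Lambda'$, and the binary part $B$ of $\Lambda'$. Record the marks of a triple $u<v<w$ as three bits. By invariance, there are bits $e_1,\dots,e_4$ such that all left triples have pattern $(e_1,e_2,0)$ and all right triples have pattern $(0,e_3,e_4)$. Put $e=e_1e_2e_3e_4$.

If $e=0000$, then the triples with a mark are exactly the flat ones. Now $z\mid xy$ holds if and only if $\{x,y,z\}$ is not flat and there is $w$ with both $\{x,z,w\}$ and $\{y,z,w\}$ flat. Indeed, if $z\mid xy$, we take $w$ in a third direction at the point where $x$ and $z$ split. If instead $y\mid xz$, then flatness of $\{x,z,w\}$ forces $y\mid zw$; the case $x\mid yz$ is symmetric. So (a) holds.

If $e=1111$, then for distinct $x,y,z\in B$ we have $z\mid xy$ exactly when $z$ is unmarked. So (a) holds.

Suppose $e_1\ne e_2$ or $e_3\ne e_4$. For $x<y$ in $\Lambda'$, the triple $\{x,y,p^+\}$ is left and $\{p^-,x,y\}$ is right. The marks of one of these triples tell $x$ from $y$, so $<$ is definable on $\Lambda'$. If $e=0110$, this gives (b). Otherwise left and right triples have different patterns, and using $<$ we obtain (a).

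Only $1100$ and $0011$ remain, and they are mirror images. Let $e=1100$. For distinct $x,y\in B$, we have $x<y$ if and only if there is $z\in B$ such that $x$ and $z$ are the marked elements of $\{x,y,z\}$. (If $x<y$, take $z$ with $y\mid xz$.) So $<$ is definable on $B$, and the left triples in $B$ are those with marks. This gives (a).
\end{proof}

Call a family $(a_x:x\in\LL)$ of singletons \emph{$\LL$-indiscernible} if the type of a finite subfamily depends only on the quantifier-free type of its indices. The following holds in any theory.

\begin{proposition}\label{p:collapse}
If some $\LL$-indiscernible family of singletons is not an indiscernible sequence with respect to $<$, then $T$ codes trees.
\end{proposition}

\begin{proof}
The family is not constant, so its elements are distinct, and we identify $x$ with $a_x$. Say a finite $F\subseteq\LL\setminus\{x,y\}$ \emph{separates} $x$ and $y$ if $\tp(x/F)\ne\tp(y/F)$. Such an $F$ must meet $\cone(x,y)$.

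There are two increasing tuples of the same length with different types. We can pass from one to the other by changing one coordinate at a time, keeping the tuple increasing. Some step changes the type, so
\begin{equation}\tag{$\dagger$}
\text{some pair $x<y$ is separated by a set disjoint from the interval $[x,y]$.}
\end{equation}
By $\LL$-indiscernibility, $(\dagger)$ holds inside every open cone.

Among all $x,y,F$ such that $F$ separates $x$ and $y$, choose them with $k=|F\cap\cone(x,y)|$ least. Let $D=F\setminus\cone(x,y)$, and let $\psi(u,z_1,\dots,z_k)\in L(D)$ witness the separation. Take an open cone $\Lambda\supseteq\cone(x,y)$ disjoint from $D$. For distinct $z,u,v\in\Lambda$, let $S(z;u,v)$ say:
\[\text{$z$ occurs in some }\bar z\in(\Lambda\setminus\{u,v\})^k\text{ such that }\psi(u,\bar z)\not\leftrightarrow\psi(v,\bar z).\]
This relation is definable once $\Lambda$ is named. It is nonempty and symmetric in $u,v$, and it is invariant because $D$ lies outside $\Lambda$. For $\bar z$ as displayed, $D\cup\bar z$ separates $u$ and $v$, while $D$ misses $\cone(u,v)$. By the minimality of $k$, every coordinate of $\bar z$ lies in $\cone(u,v)$. Hence $S$ is a marking.

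In case (a) of Lemma~\ref{l:mark} we are done. In case (b), the order on an open cone $\Lambda'$ is definable in a monadic expansion. We then repeat the previous paragraph inside $\Lambda'$, with two changes. First, we minimize only over separating sets disjoint from the interval between the two points; these exist by $(\dagger)$. Second, the definition of $S$ now also requires $\bar z$ to avoid the interval between $u$ and $v$, which can be expressed using the order. The new $D$ avoids this interval too, since open cones are convex. So the minimality argument applies again and gives a definable marking. This marking never marks the middle element of a triple, so it falls under case (a).
\end{proof}

\subsection{From nesting to trees}

\begin{proposition}\label{p:codes}
If $T$ is not monadically NIP, or if $T$ admits nesting, then $T$ codes trees.
\end{proposition}

\begin{proof}
If $T$ is not monadically NIP, use Fact~\ref{f:BL} to define the disjoint union, over $n$, of the graphs joining $\rho\in2^n$ to its initial segments in $2^{<n}$. Then $\rho\mid\sigma\tau$ holds exactly when $\sigma$ and $\tau$ have a common neighbor that is not adjacent to $\rho$.

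So assume $T$ is NIP and admits nesting, and take a strongly indiscernible family satisfying $(*)$. By compactness there is an $\LL$-indiscernible family whose finite subfamilies have the same types as the $a_\nu$ on the corresponding antichains. By Proposition~\ref{p:collapse}, it suffices to show that this family is not an indiscernible sequence.

For any $k$, choose nodes $\nu_0<_{\mathrm{lex}}\dots<_{\mathrm{lex}}\nu_{2k-1}$ of length $2$ such that $\nu_{2i}$ and $\nu_{2i+1}$ have the same first entry exactly when $i$ is even. Then $\theta(a_{\nu_{2i}},a_{\nu_{2i+1}};\bar m_\emptyset)$ holds exactly when $i$ is even. If the family were an indiscernible sequence, instances of $\theta$ would therefore alternate arbitrarily often along one indiscernible sequence of pairs. This contradicts NIP.
\end{proof}

\section{The main theorem}\label{s:main}

As in \cite{BL}, for $A\subseteq N$ let $\rtp(N,A)$ be the number of complete types over $A$ realized by finite tuples from $N\setminus A$.

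\begin{definition}[Neighborhood-width]\label{def:width}
The \emph{neighborhood-width} of a structure $N$ is the least $\mu$ for which some linear order on $N$ has $\rtp(N,A)\le\mu$ for every initial segment $A$. A theory has \emph{bounded neighborhood-width} if one cardinal bounds the neighborhood-width of all its models.
\end{definition}

Let $\Mon$ be monadic second-order logic with arbitrary set-sized conjunctions, each formula having finitely many free variables.

\begin{definition}[Monadic interpretability]\label{def:interp}
We write $T_1\le T_2$ if there are a set of new unary predicates and a fixed list of $\Mon$-formulas in the expanded language of $T_2$ with the following property. Every model of $T_1$ is isomorphic to the structure that these formulas define on a subset of some expansion of a model of $T_2$.
\end{definition}

Allowing such a strong logic strengthens the negative results. The interpretations we construct use no set quantifiers.

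\subsection{From decompositions to linear orders}

\begin{proposition}\label{p:interp}
If $T$ has bounded decompositions by order-congruences, then $T\le\DLO$.
\end{proposition}

\begin{proof}
Fix $\delta$ and $\mu$ as in Definition~\ref{def:decomp}. For each model $N$, fix a decomposition and enumerate each base in length at most $\mu$. For $x\ne y$ in $N$, let $s(x,y)$ be the ordinal $\alpha$ such that $x,y$ share a class of $\PP_\alpha$ but not of $\PP_{\alpha+1}$. Order $x$ and $y$ as their classes in $\PP_{\alpha+1}$ are ordered. This is a linear order in which all classes of all the partitions are convex.

Let $x\in X\in\PP_\alpha$, with $\alpha<\delta$. Write $\bar c_\alpha(x)$ for the enumeration of $C_{\alpha,X}$. Let $\Gamma_\alpha(x)$ be the set of all types $\tp(\bar a_1;\dots;\bar a_k;\bar c_\alpha(x))$, with the division into blocks recorded, where the $\bar a_i$ come from an increasing sequence of $\PP_{\alpha+1}$-classes inside $X$. The \emph{label} of $x$ consists of
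\[\tp\bigl(x,(\bar c_\alpha(x))_{\alpha<\delta}\bigr)\quad\text{and}\quad(\Gamma_\alpha(x))_{\alpha<\delta}.\]
The labels range over a set that does not depend on $N$. The \emph{pattern} of a tuple $x_1<\dots<x_n$ consists of the labels of its entries and the ordinals $s(x_i,x_j)$.

\begin{claim}
Suppose increasing tuples $\bar x$ and $\bar x'$, possibly from different models, have the same pattern, and $\bar x$ lies in one class of $\PP_\beta$, where $\beta<\delta$. Then $\bar x\bar c_\beta(x_1)\equiv\bar x'\bar c_\beta(x'_1)$.
\end{claim}

\begin{proof}[Proof of Claim]
We use induction on the length $n$. For $n=1$ this is part of the label. For $n\ge2$, let $\alpha\ge\beta$ be the least of the $s(x_i,x_j)$, and put $\bar c=\bar c_\alpha(x_1)$ and $\bar c'=\bar c_\alpha(x'_1)$. The partitions at level $\alpha+1$ cut $\bar x$ and $\bar x'$ into corresponding blocks $\bar a_1,\dots,\bar a_k$ and $\bar a'_1,\dots,\bar a'_k$, with $k\ge2$. By induction, $\bar a_i\bar c\equiv\bar a'_i\bar c'$ for each $i$.

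Since $\Gamma_\alpha(x_1)=\Gamma_\alpha(x_1')$, there are $\bar a''_1,\dots,\bar a''_k$, from increasing classes inside the $\PP_\alpha$-class of $x'_1$, with $\bar a''_1\dots\bar a''_k\bar c'\equiv\bar x\bar c$. Then $\bar a''_i\equiv_{\bar c'}\bar a'_i$ for each $i$, and order-congruence gives $\bar x'\bar c'\equiv\bar x\bar c$. Finally, the common label of $x_1$ and $x'_1$ shows that $\bar c_\beta(x_1)$ and $\bar c_\beta(x'_1)$ are corresponding subtuples of $\bar c$ and $\bar c'$.
\end{proof}

Taking $\beta=0$, the pattern of a tuple determines its type. It remains to define the patterns. Add a predicate for each label. For each $\alpha\le\delta$, choose a representative in every class of $\PP_\alpha$. Let $U_\alpha$ consist of the elements that are at most their representative, and $V_\alpha$ of those that are at least their representative. By convexity, elements $x<y$ are in different classes of $\PP_\alpha$ if and only if
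\[\exists u\exists v\,\bigl(x\le u<v\le y\wedge V_\alpha(u)\wedge U_\alpha(v)\bigr).\]
So each pattern is first-order definable in the labelled order. Each definable relation of $N$ is therefore given by a disjunction of first-order formulas, and this disjunction can be taken independent of $N$. To finish, embed the order in a model of $\DLO$ and name its image.
\end{proof}

\subsection{Trees have unbounded width}

The next lemma extends \cite[Lemmas 4.6 and 4.7]{BL} by the usual composition argument for monadic logic.

\begin{lemma}\label{l:comp}
For every infinite cardinal $\mu$ and ordinal $\gamma$, there is a cardinal $\mu^*$ with the following property. Suppose $\rtp(N,A)\le\mu$ and $N^+$ expands $N$ by at most $\mu$ unary predicates. Then the finite tuples from $N\setminus A$ realize at most $\mu^*$ types over $A$ in $N^+$, with respect to $\Mon$-formulas of quantifier rank at most $\gamma$.

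In particular, if $T_1\le T_2$ and $T_2$ has bounded neighborhood-width, then so does $T_1$.
\end{lemma}

\begin{proof}
We may assume the language is relational. Put $B=N\setminus A$. A \emph{position} is a pair $(\bar a,\bar U)$ of a finite tuple from $B$ and a finite tuple of subsets of $B$. Two positions of the same shape are $0$-equivalent if their tuples have the same type over $A$ in $N$, satisfy the same new predicates, and have the same memberships in the listed sets. They are $(\beta+1)$-equivalent if they are $\beta$-equivalent and every extension of either one by an element or subset of $B$ is $\beta$-equivalent to an extension of the other. At limits, take intersections. By induction, the number of $\beta$-classes is bounded in terms of $\mu$ and $\beta$.

Suppose $(\bar a,\bar U)$ and $(\bar b,\bar V)$ are $\beta$-equivalent, $\bar c$ is from $A$, and $\bar W$ lists subsets of $A$. Then $(\bar a,\bar c,(U_i\cup W_i)_i)$ and $(\bar b,\bar c,(V_i\cup W_i)_i)$ satisfy the same formulas of rank at most $\beta$. This follows by induction on formulas: at a quantifier, copy the part of the witness in $A$ and match the part in $B$. Taking $\beta=\gamma$ proves the first statement.

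For the second, order a model of $T_2$ to witness its width, and restrict the order to the interpreted model of $T_1$. The translations of first-order formulas of $T_1$ have ranks bounded by one ordinal, so the first statement applies at every cut.
\end{proof}

The following is a transfinite version of the familiar proof that finite trees have unbounded path-width.

\begin{proposition}\label{p:wide}
If $T$ codes trees, then $T$ does not have bounded neighborhood-width.
\end{proposition}

\begin{proof}
Suppose an infinite cardinal $\mu$ bounds the width. Take $\mu^*$ from Lemma~\ref{l:comp} for $\gamma=\omega$, and an infinite cardinal $\lambda>\mu^*$. Choose a model $N$ and an expansion $N^+$ by finitely many predicates in which $\phi$ gives the relation $\mid$ on a copy of $2^\lambda$. Let $\prec$ be an order on $N$ witnessing width at most $\mu$. For $s\in2^{<\lambda}$, let $[s]\subseteq 2^\lambda$ be the set of extensions of $s$.

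We build an increasing sequence $(s_\alpha:\alpha<\lambda)$, starting from $\emptyset$ and taking unions at limits. The four two-bit extensions of $s_\alpha$ partition $[s_\alpha]$. One part is $\prec$-coinitial in $[s_\alpha]$, and one is $\prec$-cofinal. Let $[s_{\alpha+1}]$ be a part different from these. Finally, let $z=\bigcup_\alpha s_\alpha$. For each $\alpha$, there are $u_\alpha,v_\alpha\in[s_\alpha]\setminus[s_{\alpha+1}]$ with $u_\alpha\prec z\prec v_\alpha$.

Let $A=\{y\in N:y\preceq z\}$. If $\alpha+1<\beta$, then $v_\alpha\mid u_{\alpha+1}z$ holds and $v_\beta\mid u_{\alpha+1}z$ fails. So the $v_\alpha$ realize $\lambda$ distinct types over $A$ in $N^+$, contrary to the choice of $\mu^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{p:decomp} gives $(7)\Rightarrow(3)$, and Proposition~\ref{p:interp} gives $(3)\Rightarrow(2)$. Models of $\DLO$ have countable neighborhood-width, witnessed by their own order, so Lemma~\ref{l:comp} gives $(2)\Rightarrow(1)$. Proposition~\ref{p:wide} gives $(1)\Rightarrow(4)$, and Proposition~\ref{p:codes} gives $(4)\Rightarrow(7)$. Proposition~\ref{p:rosy} is $(6)\Leftrightarrow(7)$.

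Condition (4) passes to monadic expansions and implies rosiness by what we have just shown. Thus $(4)\Rightarrow(5)$.

For $(5)\Rightarrow(4)$, suppose $T$ codes trees. Then a model of some monadic expansion defines a set $P$ and a relation making it a copy of $(2^\omega,\mid)$. For $w\in P$, the condition ``$u=v$ or $w\mid uv$'' is an equivalence relation on $P\setminus\{w\}$. Extend it by putting all other elements in one class. For $\eta\in\omega^k$, let
\[\eta^*=0^{\eta(0)}1\,0^{\eta(1)}1\cdots0^{\eta(k-1)}1\,000\cdots\in2^\omega.\]
Then $(\rho^*:\rho\in\omega^n)$ is a nest for these equivalence relations, with parameters $w=\eta^*$ for $\eta\in\omega^{<n}$. By Fact~\ref{f:EO}, the expansion is not rosy.
\end{proof}

\section{The classification by monadic interpretability}\label{s:class}

We have one more step to take, from the leaves of binary trees to arbitrary trees. Here a \emph{tree} is a partial order in which the predecessors of each element are linearly ordered.

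\begin{lemma}\label{l:alltrees}
If $T$ codes trees, then one pair of first-order formulas, using finitely many unary predicates, defines a copy of every tree in an expansion of a model of $T$. In particular, $T_{dt}\le T$.
\end{lemma}

\begin{proof}
Let $\phi$ be as in Definition~\ref{def:codes}, and let $(Q,\le)$ be a tree. Let $P$ consist of two points $q',q''$ for each $q\in Q$, and put $U_q=\{r',r'':r\ge q\}$. Let $\mathcal U$ be the family of all sets $U_q$ and $U_q\setminus\{q'\}$. Any two of its members are nested or disjoint. Hence every finite subset of $P$ embeds in some $2^n$ so that $z\mid xy$ whenever some member of $\mathcal U$ contains the distinct points $x,y$ and omits $z$. By compactness, we can identify $P$ with a subset of a model of the monadic expansion so that, for each such triple, $\phi$ holds of the arrangements $(z,x,y)$ and $(z,y,x)$ and no others.

Name $P$ and $\{q':q\in Q\}$. For distinct $q,r\in Q$, we claim that
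\[q<r\iff\text{no }z\in P\setminus\{q',r'\}\text{ satisfies }\phi(r',q',z).\]
If $q\not<r$, then $U_q$ contains $q',q''$ and omits $r'$, so $z=q''$ is a witness. If $q<r$, then a candidate $z\notin U_q$ is excluded using $U_q$, and a candidate $z\in U_q$ is excluded using $U_q\setminus\{q'\}$. This defines the order, and with it the meet operation when there is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
If $T$ does not code trees, then $T\le\DLO$ by Theorem~\ref{thm:main}. If it does, then $T_{dt}\le T$ by Lemma~\ref{l:alltrees}. If both conclusions held, two applications of Lemma~\ref{l:comp} would give $T_{dt}$ bounded neighborhood-width. Since $T_{dt}$ codes trees, this contradicts Proposition~\ref{p:wide}.

By Theorem~\ref{thm:main}, it remains to show that a rosy, monadically NIP theory $T$ satisfies $\DLO\le T$ exactly when it is unstable.

Suppose $T$ is unstable. Then $\DLO\le T$ goes back to \cite{BS}, and can be seen as follows. By \cite{One}, some formula $\psi(x,y)$ with parameters, where $x,y$ are singletons, has the order property. Given a linear order $I$, compactness provides $(a_ib_i:i\in I)$ with $\psi(a_i,b_j)$ exactly when $i\le j$. After naming the sets of $a_i$'s and $b_i$'s, reverse inclusion of the sets $\{b_j:\psi(a_i,b_j)\}$ defines a copy of $I$.

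Suppose instead that $T$ is stable, and that $\DLO\le T$. Fix an interpretation whose formulas have rank at most $\gamma$ and which uses at most $\mu\ge2^\kappa$ predicates. Take $\mu^*\ge\mu$ from Lemma~\ref{l:comp}. For a sufficiently large cardinal $\lambda$, interpret a linear order of size $(2^\lambda)^+$ in an expansion $N^+$ of a model $N$. By stability, its domain contains an indiscernible set of size greater than $\lambda$. After discarding at most $\kappa$ elements, this set $I$ is a Morley sequence over a model $M\preceq N$ of size at most $\kappa$.

In a stable theory, finite satisfiability in $M$ is non-forking over $M$, and is symmetric. By Lemma~\ref{l:triv}(1) with $C=M$, forking over $M$ is an equivalence relation on $N\setminus M$. By Lemma~\ref{l:triv}(2) and symmetry, each class is independent over $M$ from the rest of $N$. The elements $a\in I$ lie in distinct classes $X_a$. By stationarity, the type of any tuple from $N$ is determined by its coordinates in $M$, its division among the classes, and the types over $M$ of the resulting parts.

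Now run the back-and-forth equivalences from the proof of Lemma~\ref{l:comp} between positions in the various $X_a$, using types over $M$ at level $0$. The number of $\gamma$-classes is bounded in terms of $\mu$ and $\gamma$. If $\lambda$ exceeds this bound, there are distinct $a,b\in I$ such that $a$ in $X_a$ is $\gamma$-equivalent to $b$ in $X_b$. Answer moves in $X_a$ inside $X_b$, answer moves in $X_b$ inside $X_a$, and copy all other moves. This shows that $(a,b)$ and $(b,a)$ satisfy the same formulas of rank at most $\gamma$ in $N^+$. That is impossible, since one of these formulas defines a linear order on a set containing $I$.
\end{proof}

\end{document}
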